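\documentclass{amsart}
\usepackage[a4paper,left=3.3cm,right=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theoremint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
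\newcommand{\sT}{\mathcal{T}}

\begin{document}

\title[$H$-instanton bundles on rational normal scrolls]{A direct construction of $H$-instanton bundles on three-dimensional rational normal scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Instanton bundles, rational normal scrolls, Serre correspondence, moduli spaces}
\subjclass[2020]{Primary: 14J60; Secondary: 14D20, 14F06}

\begin{abstract}
Antonelli and Malaspina proved that each smooth three-dimensional rational normal scroll carries unobstructed $\mu$-stable $H$-instanton bundles of every admissible charge. Their proof is an induction in which sheaves that are not locally free are deformed to vector bundles. We give a short proof that applies Serre's correspondence once, to an explicit disjoint union of a section and some lines. The same argument allows any non-negative coefficient of $H^2$ in the second Chern class, on every scroll.
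\end{abstract}

\maketitle

\section*{Introduction}

A \emph{mathematical instanton bundle} is a stable bundle $\sE$ of rank two on $\PP^3$ with $c_1(\sE)=0$ and $h^1(\sE(-2))=0$. The simplest examples, the 't~Hooft bundles, are obtained from unions of skew lines through Serre's correspondence \cite{Har2}. The definition was carried over to Fano threefolds in \cite{Fa,Kuz,MMP}, and then by Antonelli and Malaspina \cite{AM} to any threefold $X$ with a very ample divisor $H$. They call a rank two vector bundle $\sE$ an \emph{$H$-instanton bundle} of charge $k$ when
\begin{itemize}
\item $c_1(\sE)=2H+K_X$ and $c_2(\sE)H=k$;
\item $\sE$ is $\mu$-semistable with respect to $H$, and $h^0(\sE)=0$;
\item $h^1(\sE(-H))=0$.
\end{itemize}

Their main existence theorem concerns the rational normal scroll $S=S(a_0,a_1,a_2)$, where $0<a_0\le a_1\le a_2$. This is a $\PP^2$-bundle over $\PP^1$ of degree $c=a_0+a_1+a_2$, and we write $F$ for the class of a fibre. An $H$-instanton has degree $-1$ on the lines contained in the fibres. As in \cite[Section 4]{AM}, it is said to be \emph{generically trivial on lines} if it restricts to $\sO_{\PP^1}\oplus\sO_{\PP^1}(-1)$ on the general such line. We write $\MI(\gamma)$ for the moduli space of $\mu$-stable $H$-instantons with $c_2=\gamma$.

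\begin{theoremint}[{\cite[Theorem 1]{AM}}]\label{main}
On a scroll $S=S(a_0,a_1,a_2)$ of degree $c$, fix an integer $\alpha\ge 1-c$. Then $H^2+\alpha HF$ is the second Chern class of a $\mu$-stable $H$-instanton bundle $\sE$, of charge $\alpha+c$, which is generically trivial on lines and satisfies
\[
\dim\Ext^1_S(\sE,\sE)=6(c-1+\alpha),\qquad \Ext^2_S(\sE,\sE)=\Ext^3_S(\sE,\sE)=0.
\]
Consequently $\MI(H^2+\alpha HF)$ has a generically smooth irreducible component of dimension $6(c-1+\alpha)$.
\end{theoremint}

The proof in \cite{AM} is an induction on the charge. It starts from a twisted Ulrich bundle, whose stability is taken from \cite{AHMP}. At each step an elementary transformation along a line produces a sheaf that is not locally free. One then computes the $\Ext$ groups of this sheaf, studies the double duals of its deformations, and counts parameters to see that a general deformation is locally free.

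Here we construct $\sE$ in one step. In the homogeneous coordinates $x_0,x_1,x_2$ on the fibres, let $Y$ be the disjoint union of the section $\{x_0=x_1=0\}$ and of $k-1$ lines lying in distinct fibres, where $k=\alpha+c$. Serre's correspondence gives a vector bundle
\[
0\to\sO_S\bigl(-H+(a_0+a_1-1)F\bigr)\to\sE\to\sI_Y\bigl((a_2-1)F\bigr)\to0,
\]
and Theorem \ref{main} can be read off this sequence. Ulrich bundles, induction and the smoothing of singular sheaves are not needed. The argument is unchanged if $Y$ contains several sections or none, so we prove the following more general statement.

\begin{theoremint}\label{general}
Let $S=S(a_0,a_1,a_2)$ have degree $c$, let $k_1,k_2\in\ZZ$ and put $k=ck_1+k_2$. Assume one of the following:
\begin{itemize}
\item[(a)] $k_1\ge1$ and $k\ge 1+a_2(k_1-1)$;
\item[(b)] $k_1\ge1$, $S=S(a,a,a+1)$ and $k\ge 1+a(k_1-1)$;
\item[(c)] $k_1=0$ and $k\ge2$.
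\end{itemize}
Then $k_1H^2+k_2HF$ is the second Chern class of a $\mu$-stable $H$-instanton bundle $\sE$ which is generically trivial on lines and satisfies
\[
\dim\Ext^1_S(\sE,\sE)=2\bigl(c-5+2k_1(c+1)+3k_2\bigr),\quad \Ext^2_S(\sE,\sE)=\Ext^3_S(\sE,\sE)=0.
\]
Consequently $\MI(k_1H^2+k_2HF)$ has a generically smooth irreducible component of that dimension.
\end{theoremint}

Theorem \ref{main} is case (a) with $k_1=1$, and cases (b) and (c) play no part in its proof. Theorem \ref{general} also contains \cite[Theorem 2]{AM}, which treats two special families of scrolls, apart from some values with $k_1=0$ for which no $\mu$-stable instanton exists (Remark \ref{comparison}).

The method is that of the 't~Hooft bundles, and it has been used on scrolls before. The closest work is by Casnati and Genc \cite{CG}. They apply Serre's correspondence to sections and lines in the fibres of $\PP^1\times\PP^2$ and of the blow-up of $\PP^3$ along a line, with stability taken with respect to $-K_X$. These two threefolds are isomorphic to $S(a,a,a)$ and $S(a,a,a+1)$. Sections alone are used in \cite[Sections 5 and 6]{AM} to start the induction on special scrolls, and our proof that $\Ext^2$ vanishes follows the usual pattern, as in \cite[Proposition 5.5]{AM}. Serre's correspondence also yields $\mu$-semistable instantons on scrolls over arbitrary curves in \cite[Section 10]{AC}, and $H$-instantons on $\PP^1$-bundles over $\PP^2$ in \cite{GM}. What we add is a choice of sections, of degree $a_2$, that works on every scroll. Their normal bundles have no $H^1$ however unbalanced $S$ is, and stability with respect to $H$ reduces to looking at the degrees of monomials.

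Section 1 lists the standard facts we use. Section 2 contains the construction and the proof of both theorems. Section 3, which is not needed for those proofs, discusses the sharpness of the numerical hypotheses.

\section{Scrolls and Serre's correspondence}

We work over an algebraically closed field $\kk$ of characteristic $0$. Put $\sD=\bigoplus_{i=0}^2\sO_{\PP^1}(a_i)$ and let $\pi\colon S=\PP(\sD)\to\PP^1$ be the projection, so that $\pi_*\sO_S(H)=\sD$. The classes $H,F$ form a basis of $\Pic(S)$, the classes $H^2,HF$ form a basis of $A^2(S)$, and
\[
H^3=c,\qquad H^2F=1,\qquad F^2=0,\qquad K_S=-3H+(c-2)F.
\]
Thus a class $\gamma=k_1H^2+k_2HF$ is determined by $\gamma F=k_1$ and $\gamma H=ck_1+k_2$.

Let $s,t$ be homogeneous coordinates on $\PP^1$. The summands of $\sD$ give sections $x_i\in H^0(\sO_S(H-a_iF))$, which restrict to homogeneous coordinates on each fibre. The relative Euler sequence is
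\begin{equation}\label{euler}
0\to\sO_S\to\bigoplus_{i=0}^2\sO_S(H-a_iF)\to\sT_{S|\PP^1}\to0.
\end{equation}

\begin{lemma}[{\cite[Exercise III.8.4]{Har}}]\label{linebundles}
Let $p,q\in\ZZ$.
\begin{itemize}
\item[(i)] If $p<0$, then $\sO_S(pH+qF)$ has no non-zero sections. If $p=-1$ or $p=-2$, all its cohomology vanishes.
\item[(ii)] If $p\ge0$, then $H^i(\sO_S(pH+qF))=H^i(\PP^1,(\Sym^p\sD)(q))$. In particular this group is zero for $i\ge2$, and the global sections are the sums of terms $g\,x_{i_1}\cdots x_{i_p}$, with $g$ a form in $s,t$ of degree $q+a_{i_1}+\dots+a_{i_p}$.
\end{itemize}
\end{lemma}

\begin{remark}\label{criterion}
A rank two bundle $\sE$ with $c_1(\sE)=2H+K_S=-H+(c-2)F$ has slope $c_1(\sE)H^2/2=-1$, while $\sO_S(pH+qF)$ has slope $pc+q$. Saturated rank one subsheaves of $\sE$ are reflexive, hence invertible. So $\sE$ is $\mu$-stable exactly when
\[
H^0(\sE(pH+qF))=0\qquad\text{whenever } pc+q\le1.
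\]
Since a section can be multiplied by a power of $s$, it suffices to check this for $q=1-pc$.
\end{remark}

\begin{proposition}[{Serre's correspondence, \cite[Theorem 1.1]{Ar}}]\label{serre}
Let $Y\subset S$ be a smooth curve, possibly disconnected, with ideal sheaf $\sI_Y$ and normal bundle $\sN_Y$. Let $\sL$ be a line bundle on $S$ with $\sL|_Y\cong\det\sN_Y$ and $H^2(\sL^\vee)=0$. Then $Y$ is the zero scheme of a section of a rank two vector bundle $\sG$ with $\det\sG\cong\sL$. In particular $\sG|_Y\cong\sN_Y$, and there is an exact Koszul sequence
\begin{equation}\label{koszul}
0\to\sL^\vee\to\sG^\vee\to\sI_Y\to0.
\end{equation}
\end{proposition}

\section{Construction of instanton bundles}

In this section we assume the hypotheses of Theorem \ref{general}. Put $d=a_2$ in case (a), $d=a$ in case (b) and $d=1$ in case (c), and set
\[
n=k-1-d(k_1-1),\qquad \sL=\sO_S\bigl(H+(2d-c)F\bigr).
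\]
By hypothesis $n\ge0$, and $n=k\ge2$ in case (c).

\begin{construction}\label{curve}
For $\lambda\in\kk$ define a curve $C_\lambda\subset S$ and an index $j$ by
\begin{align*}
&\text{case (a):} & C_\lambda&=\{x_0=\lambda s^{a_2-a_0}x_2,\ \ x_1=\lambda t^{a_2-a_1}x_2\}, & j&=2;\\
&\text{case (b):} & C_\lambda&=\{x_0=\lambda x_1,\ \ x_2=0\}, & j&=1.
\end{align*}
On every fibre these are two independent linear equations, and $x_j\neq0$ at their solution. Hence $C_\lambda$ is a section of $\pi$ that misses the divisor $\{x_j=0\}\in|H-a_jF|$, so
\[
FC_\lambda=1,\qquad HC_\lambda=a_j=d.
\]
The curves $C_\lambda$ are pairwise disjoint; in case (a) this holds because $s$ and $t$ have no common zero.

Take $k_1$ of these sections (none in case (c)). Then choose $n$ distinct fibres, and in each of them a line avoiding the $k_1$ points where the chosen sections meet that fibre. Let $Y$ be the union of these $k_1+n$ disjoint smooth rational curves.
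\end{construction}

\begin{lemma}\label{normal}
We have $\det\sN_Y\cong\sL|_Y$ and $H^1(\sO_Y)=H^1(\sL|_Y)=H^1(\sN_Y)=0$.
\end{lemma}

\begin{proof}
We check this on each component, which is a copy of $\PP^1$. A line in a fibre is the complete intersection of that fibre with a hyperplane section. Its normal bundle is therefore $\sO_{\PP^1}\oplus\sO_{\PP^1}(1)$, and $\sL$ has degree $1$ on it.

The normal bundle of a section $C_\lambda$ is the restriction of $\sT_{S|\PP^1}$. By \eqref{euler} it is a quotient of $\bigoplus_i\sO_{\PP^1}(d-a_i)$ and has degree $3d-c$, which is also the degree of $\sL$ on $C_\lambda$. The vanishings follow because $3d-c$ and all the $d-a_i$ are at least $-1$.
\end{proof}

By Lemma \ref{linebundles}(i) we have $H^2(\sL^\vee)=0$, so Proposition \ref{serre} gives a vector bundle $\sG$. We define
\[
\sE=\sG^\vee\bigl((d-1)F\bigr).
\]
Twisting \eqref{koszul}, we obtain
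\begin{equation}\label{defE}
0\to\sO_S\bigl(-H+(c-d-1)F\bigr)\to\sE\to\sI_Y\bigl((d-1)F\bigr)\to0.
\end{equation}

\begin{proposition}\label{instanton}
The bundle $\sE$ is a $\mu$-stable $H$-instanton with $c_2(\sE)=k_1H^2+k_2HF$, and it is generically trivial on lines.
\end{proposition}

\begin{proof}
\emph{Chern classes.} From \eqref{defE} we get $c_1(\sE)=-H+(c-2)F=2H+K_S$ and $c_2(\sE)=[Y]-(d-1)HF$. Hence $c_2(\sE)F=k_1$ and $c_2(\sE)H=k_1d+n-(d-1)=k$, as required.

\smallskip
\emph{Stability.} Twist \eqref{defE} by $pH+(1-pc)F$, with $p\in\ZZ$. The line bundle on the left then has slope $-d<0$, so it has no non-zero sections. By Remark \ref{criterion} it is enough to show that a section
\[
\sigma\in H^0\bigl(\sO_S(pH+(d-pc)F)\bigr)
\]
vanishing on $Y$ is zero. By Lemma \ref{linebundles} we may assume $p\ge0$, and the coefficient of $x_{i_1}\cdots x_{i_p}$ in $\sigma$ is a form in $s,t$ of degree
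\[
d-(c-a_{i_1})-\dots-(c-a_{i_p}).
\]
So a variable $x_i$ with $c-a_i>d$ cannot occur in $\sigma$.

In cases (a) and (b) we have $c-a_i>a_j=d$ for $i\ne j$, whence $\sigma=g(s,t)\,x_j^p$. Now $Y$ contains a section of $\pi$ on which $x_j$ has no zeros, so $g=0$. In case (c) we have $c-a_i>1=d$ for every $i$. A non-zero $\sigma$ would thus have $p=0$ and be a linear form in $s,t$. It would vanish on one fibre only, whereas $Y$ meets $n\ge2$ fibres.

Therefore $\sE$ is $\mu$-stable. In particular $h^0(\sE)=0$, by Remark \ref{criterion}.

\smallskip
\emph{The instantonic condition.} Put $\sM=\sO_S(-H+(d-1)F)$. By Lemma \ref{linebundles}(i), neither $\sO_S(-2H+(c-d-1)F)$ nor $\sM$ has any cohomology. Hence \eqref{defE} and the ideal sequence of $Y$ give
\[
H^1(\sE(-H))\cong H^1(\sI_Y\otimes\sM)\cong H^0(\sM|_Y).
\]
The last group is zero, because $\sM$ has degree $-1$ on every component of $Y$.

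\smallskip
\emph{Restriction to lines.} A general fibre meets $Y$ in $k_1$ points, so a general line $L$ in it misses $Y$. On such a line \eqref{defE} restricts to $0\to\sO_L(-1)\to\sE|_L\to\sO_L\to0$, which splits because $H^1(\sO_L(-1))=0$.
\end{proof}

\begin{proposition}\label{ext}
We have $\Ext^2_S(\sE,\sE)=\Ext^3_S(\sE,\sE)=0$ and
\[
\dim\Ext^1_S(\sE,\sE)=2\bigl(c-5+2k_1(c+1)+3k_2\bigr).
\]
\end{proposition}

\begin{proof}
Let $i\ge2$. Tensoring \eqref{koszul} and the ideal sequence of $Y$ by any vector bundle $\sM$, we find
\[
h^i(\sM\otimes\sG^\vee)\le h^i(\sM\otimes\sL^\vee)+h^i(\sM)+h^{i-1}(\sM|_Y).
\]
We apply this to $\sM=\sO_S,\ \sL,\ \sG$ in turn. The last term is zero each time, by Lemma \ref{normal}, and $h^i(\sL^\vee)=h^i(\sO_S)=h^i(\sL)=0$ by Lemma \ref{linebundles}. Recalling that $\sG\cong\sL\otimes\sG^\vee$, we obtain successively
\[
h^i(\sG^\vee)=0,\qquad h^i(\sG)=0,\qquad h^i(\sG\otimes\sG^\vee)=0.
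\]
Since $\sE\otimes\sE^\vee\cong\sG\otimes\sG^\vee$, this proves the two vanishings.

As $\sE$ is $\mu$-stable, it is simple \cite[Corollary 1.2.8]{HL}, so $\dim\Ext^1_S(\sE,\sE)=1-\chi(\sE\otimes\sE^\vee)$. Write $c_i=c_i(\sE)$. The Chern character of $\sE\otimes\sE^\vee$ is $4-(4c_2-c_1^2)$, and we have $K_Sc_1^2=4c-14$ and $K_Sc_2=-2k_1(c+1)-3k_2$. By Riemann--Roch,
\[
\chi(\sE\otimes\sE^\vee)=4\chi(\sO_S)+\tfrac12K_S(4c_2-c_1^2)=11-2c-4k_1(c+1)-6k_2,
\]
which gives the stated dimension.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Propositions \ref{instanton} and \ref{ext} provide the bundle $\sE$ of Theorem \ref{general}. Local freeness, $\mu$-stability and the vanishing of a cohomology group are open conditions, so $\MI(k_1H^2+k_2HF)$ is open in the moduli space of stable sheaves. At a stable sheaf with $\Ext^2_S(\sE,\sE)=0$ that space is smooth, with tangent space $\Ext^1_S(\sE,\sE)$ \cite[Corollary 4.5.2]{HL}. Hence $\sE$ lies on a unique irreducible component, which is generically smooth of the stated dimension.

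For Theorem \ref{main} take $k_1=1$ and $k_2=\alpha$. Condition (a) then reads $\alpha\ge1-c$, and the dimension is $2(3c-3+3\alpha)=6(c-1+\alpha)$.
\end{proof}

\section{Lower bounds for the charge}

We finish by showing that Theorem \ref{general} reaches every possible charge when $k_1\in\{0,1\}$, and for all $k_1\ge0$ when $S$ is $S(a,a,a)$ or $S(a,a,a+1)$.

\begin{proposition}\label{bound}
Let $\sE$ be any $\mu$-stable $H$-instanton on $S$, with $c_2(\sE)=k_1H^2+k_2HF$ and charge $k$. Then $k\ge2-k_1$ and $k\ge1+a_0(k_1-1)$.
\end{proposition}

\begin{proof}
Let $b=1$ or $b=-a_0$. Then $h^0(\sE(bF))=0$ by Remark \ref{criterion}. The line bundle $\sO_S(H+bF)$ is globally generated, so it has four sections without common zeros. Their Koszul complex gives an exact sequence
\[
\sE(-2H-bF)^{\oplus6}\to\sE(-H)^{\oplus4}\to\sE(bF)\to0.
\]
Since $\sE^\vee(K_S)\cong\sE(-2H)$, Serre duality yields $h^2(\sE(-H))=h^1(\sE(-H))=0$ and $h^3(\sE(-2H-bF))=h^0(\sE(bF))=0$. Hence $h^2(\sE(bF))=0$, and so $\chi(\sE(bF))\le0$.

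The bundle $\sE_0=\sO_S(-F)\oplus\sO_S(-H+(c-1)F)$ has $c_1(\sE_0)=c_1(\sE)$, $c_2(\sE_0)=HF$ and $\chi(\sE_0(bF))=b$. Comparing the Riemann--Roch formulas for $\sE(bF)$ and $\sE_0(bF)$, we get
\[
0\ge\chi(\sE(bF))=b-\bigl(c_2(\sE)-HF\bigr)(H+bF)=1-k-b(k_1-1).
\]
The two values of $b$ give the two inequalities.
\end{proof}

\begin{remark}\label{comparison}
In \cite[Theorem 2]{AM} the conclusion of Theorem \ref{general} is stated for $k_1\ge0$ in two situations.

In one, $c$ is even, $a_0+a_1>a_2$ and $k\ge1+\frac c2(k_1+1)$. Then $a_2<\frac c2$, so (a) or (c) holds.

In the other, $S$ is $S(a,a,a)$ or $S(a,a,a+1)$ and $k\ge1+a(k_1-1)$. For $k_1\ge1$ this is (a) or (b), and for $k_1=0$, $k\ge2$ it is (c). The remaining values are $k_1=0$ and $1-a\le k\le1$. They have to be removed from that statement, since by Proposition \ref{bound} no $\mu$-stable $H$-instanton has these invariants.
\end{remark}

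\begin{thebibliography}{10}

\bibitem{AC}
V.~Antonelli and G.~Casnati, \emph{Instanton sheaves on projective schemes}, J. Pure Appl. Algebra \textbf{227} (2023), no.~4, 107246.

\bibitem{AM}
V.~Antonelli and F.~Malaspina, \emph{$H$-instanton bundles on three-dimensional polarized projective varieties}, J. Algebra \textbf{598} (2022), 570--607. Statements and numbering refer to arXiv:2007.04164.

\bibitem{AHMP}
M.~Aprodu, S.~Huh, F.~Malaspina, and J.~Pons-Llopis, \emph{Ulrich bundles on smooth projective varieties of minimal degree}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5117--5129.

\bibitem{Ar}
E.~Arrondo, \emph{A home-made Hartshorne--Serre correspondence}, Rev. Mat. Complut. \textbf{20} (2007), no.~2, 423--443.

\bibitem{CG}
G.~Casnati and O.~Genc, \emph{Instanton bundles on two Fano threefolds of index $1$}, Forum Math. \textbf{32} (2020), no.~5, 1315--1336.

\bibitem{Fa}
D.~Faenzi, \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}, Manuscripta Math. \textbf{144} (2014), 199--239.

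\bibitem{GM}
O.~Genc and F.~Malaspina, \emph{$H$-instanton bundles on three-dimensional smooth toric varieties with Picard number two}, arXiv:2602.07155 (2026).

\bibitem{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem{Har2}
R.~Hartshorne, \emph{Stable vector bundles of rank $2$ on $\PP^3$}, Math. Ann. \textbf{238} (1978), 229--280.

\bibitem{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem{Kuz}
A.~Kuznetsov, \emph{Instanton bundles on Fano threefolds}, Cent. Eur. J. Math. \textbf{10} (2012), no.~4, 1198--1231.

\bibitem{MMP}
F.~Malaspina, S.~Marchesi, and J.~Pons-Llopis, \emph{Instanton bundles on the flag variety $F(0,1,2)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 1469--1505.

\end{thebibliography}

\end{document}
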